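\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The essential spectrum of generalized surface interactions]
{A short proof of the essential spectrum bound for generalized surface interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
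Exner and Rohleder found an explicit lower bound for the essential spectrum of the Laplacian in $\R^3$ with a four-parameter singular interaction on an asymptotically planar surface. We derive their theorem, in its full generality, from the trace and determinant of a $2\times 2$ matrix and one integration along the normals of the surface. No auxiliary eigenvalue problem, Neumann bracketing or perturbation of the surface is needed. We also give short proofs of their description of the operator domain and of their theorem on the essential and discrete spectrum for compact hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle which is attracted to a thin layer, but is able to leave it, is often modelled by a Laplacian with an interaction concentrated on a surface; see~\cite[Chap.~10]{EK15}. If the surface is unbounded, the particle can travel to infinity along it at negative energy. Before asking whether the geometry creates bound states one therefore has to know at which energy this becomes possible, that is, where the essential spectrum begins.

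For asymptotically planar surfaces, lower bounds for this threshold were obtained in~\cite{EK03} for $\delta$-interactions and in~\cite{EJ14} for $\delta'$-interactions, by a method used earlier for curved layers~\cite{DEK01}. For later work on $\delta$-interactions on unbounded hypersurfaces see~\cite{R17}. Exner and Rohleder~\cite{ER16} introduced a four-parameter family containing both interactions, based on the parametrization in~\cite{EG99}. They proved that its essential spectrum is contained in $[m_\cA,\infty)$, where $m_\cA$ is an explicit algebraic function of the parameters at infinity. This result, Theorem~3.9 in the arXiv version of~\cite{ER16}, is the main theorem to be reproved here.

The proof in~\cite{ER16} cuts the space into three regions by Neumann conditions and arrives at a point interaction on an interval $(-d,d)$. Its lowest eigenvalue has to be controlled as $d$ and the parameters vary. This takes an appendix, in which a $4\times4$ determinant leads to a transcendental equation whose roots are located case by case. A further perturbation argument is invoked for surfaces with a nonsmooth compact part. All of these steps can be avoided. We observe that $m_\cA=-\kappa^2$, where $\kappa$ is the largest eigenvalue of the matrix in the boundary term of the quadratic form, compressed to the admissible boundary values. Thus nothing is lost if that matrix is replaced by the scalar $\kappa$. The two sides of the surface then decouple, and an elementary inequality on each normal segment shows that the form is almost bounded below by $-\kappa^2$, up to an integral over a bounded part of the surface. That integral tends to zero along every singular sequence.

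The ingredients have precedents. On metric graphs the spectrum is bounded below in terms of the largest eigenvalue of the vertex matrix; see Kuchment~\cite{Ku04} and, for the sharp constant, Kostrykin and Schrader~\cite[Section~3.3]{KS06}. A comparison with decoupled Robin forms occurs in~\cite{ER16} itself, as a qualitative tool for compact hypersurfaces. Our inequality on a segment is the one-dimensional case of the classical proof of the trace estimate~\cite[Theorem~1.5.1.10]{G85}; cf.\ also~\cite[Section~6]{BKL22} and~\cite[Lemma~6.1]{NA26}. The principle that the bottom of the essential spectrum depends only on the form near infinity goes back to Persson~\cite{P60}. What we add is that these tools already give the exact constant $m_\cA$.

The paper is arranged as follows. Section~2 defines the operators and factorizes the boundary matrix, which also yields a brief derivation of the interface conditions. Section~3 treats the essential spectrum, first for compact and then for asymptotically planar surfaces. The proof of the main result, Theorem~\ref{thm:main}, consists of Section~\ref{sec:planar} and uses only the part of Section~2 up to~\eqref{eq:equiv}. In Section~4 we read off the operator inequalities of~\cite{ER16} from the same factorization. No result of~\cite{ER16} is used.

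\section{The quadratic form and the interface conditions}

In this section we fix the setting and choose boundary coordinates in which the interaction is diagonal.

Let $\Omega_\ri\subset\R^n$, $n\ge2$, be a Lipschitz domain, possibly unbounded or disconnected. Put $\Omega_\re=\R^n\setminus\overline{\Omega_\ri}$, and let $\Sigma$ be the common boundary, with surface measure $\sigma$. The norm and inner product of $L^2(\R^n)$ carry no index. For $f=f_\ri\oplus f_\re$ in
\[
 \cH=H^1(\Omega_\ri)\oplus H^1(\Omega_\re)
\]
we take $\nabla f$ and $\Delta f$ on $\R^n\setminus\Sigma$, and we write $\Gamma f=(f_\ri|_\Sigma,f_\re|_\Sigma)^\top$.

We use the following standard facts on Lipschitz domains; see~\cite[Chap.~VI]{S70}, \cite[Chap.~3]{M00} and, for~\eqref{eq:trace} on unbounded domains, \cite[Lemma~2.6]{BEL14}. For $j=\ri,\re$ the restrictions of $C_0^\infty(\R^n)$-functions are dense in $H^1(\Omega_j)$, and the trace maps $H^1(\Omega_j)$ boundedly onto $H^{1/2}(\Sigma)$. By Rellich's theorem, the restriction $\cH\to L^2(B)$ is compact for each ball $B$. Finally, for each $\eps>0$ there is $C_\eps$ with
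\begin{equation}\label{eq:trace}
 \int_\Sigma|\Gamma f|^2\,d\sigma\le\eps\|\nabla f\|^2+C_\eps\|f\|^2,\qquad f\in\cH.
\end{equation}
If $\Sigma'\subset\Sigma$ is compact and $B\supset\Sigma'$ is an open ball, we may apply~\eqref{eq:trace} to $\chi f$, where $\chi\in C_0^\infty(B)$ equals one on $\Sigma'$. This gives, for each $\eps>0$,
\begin{equation}\label{eq:local}
 \int_{\Sigma'}|\Gamma f|^2\,d\sigma\le\eps\|\nabla f\|^2+C'_\eps\|f\|_{L^2(B)}^2,\qquad f\in\cH.
\end{equation}

The coefficients are always subject to the following condition.

\begin{assumption}\label{as:coeff}
The functions $\alpha,\beta:\Sigma\to\R$ and $\gamma:\Sigma\to\C$ are measurable, $\alpha$ and $\gamma$ are bounded, the set $\Sigma_0=\{\beta=0\}$ is closed, and $1/\beta$ is bounded on $\Sigma_\beta=\Sigma\setminus\Sigma_0$.
\end{assumption}

Let $b=1/\beta$ on $\Sigma_\beta$ and $b=0$ on $\Sigma_0$, and set
\begin{equation}\label{eq:matrices}
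 \cA=\begin{pmatrix}\alpha&\gamma\\-\overline\gamma&\beta\end{pmatrix},\qquad
 T=\begin{pmatrix}\frac12&\frac12\\[2pt]1+\frac{\overline\gamma}2&-1+\frac{\overline\gamma}2\end{pmatrix},\qquad
 \Theta_\cA=T^*\begin{pmatrix}\alpha&0\\0&b\end{pmatrix}T.
\end{equation}
Multiplying out shows that $\Theta_\cA$ is the matrix of the same name in~\cite{ER16}. We have $\det T=-1$, and $Tz=(p,q)^\top$ is equivalent to
\begin{equation}\label{eq:inverse}
 z_\ri=\bigl(1-\tfrac{\overline\gamma}2\bigr)p+\tfrac12q,\qquad
 z_\re=\bigl(1+\tfrac{\overline\gamma}2\bigr)p-\tfrac12q.
\end{equation}
We denote the two components of $T\Gamma f$ by
\[
 Pf=\tfrac12(f_\ri|_\Sigma+f_\re|_\Sigma),\qquad Qf=f_\ri|_\Sigma-f_\re|_\Sigma+\overline\gamma Pf.
\]
The form of the generalized interaction is
\begin{equation}\label{eq:form}
\begin{split}
 h_\cA[f,g]&=(\nabla f,\nabla g)-\int_\Sigma\langle\Theta_\cA\Gamma f,\Gamma g\rangle\,d\sigma\\
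 &=(\nabla f,\nabla g)-\int_\Sigma\bigl(\alpha\,Pf\,\overline{Pg}+b\,Qf\,\overline{Qg}\bigr)\,d\sigma,\\
 \dom h_\cA&=\{f\in\cH: Qf=0\text{ on }\Sigma_0\}.
\end{split}
\end{equation}
It is symmetric, and its domain is closed in $\cH$ and dense in $L^2(\R^n)$. We write $h_\cA[f]=h_\cA[f,f]$. Since $L=\sup_\Sigma\|\Theta_\cA\|$ is finite, \eqref{eq:trace} provides constants $c_0,c_1>0$ with
\begin{equation}\label{eq:equiv}
 \tfrac12\|f\|_\cH^2\le h_\cA[f]+c_0\|f\|^2\le c_1\|f\|_\cH^2,\qquad f\in\dom h_\cA.
\end{equation}
Hence $h_\cA$ is closed and semibounded, and it defines a selfadjoint operator $-\Delta_\cA$ in $L^2(\R^n)$; see~\cite[Theorem~VI.2.1]{K95}.

To describe this operator, let $(\cdot,\cdot)_\Sigma$ be the sesquilinear pairing of $H^{-1/2}(\Sigma)$ with $H^{1/2}(\Sigma)$. For $f\in\cH$ with $\Delta f\in L^2(\R^n)$ the outer normal derivatives $\partial_jf\in H^{-1/2}(\Sigma)$, $j=\ri,\re$, are defined by
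\begin{equation}\label{eq:Green}
 (\partial_jf,g_j|_\Sigma)_\Sigma=\int_{\Omega_j}\bigl(\nabla f\cdot\overline{\nabla g}+\Delta f\,\overline g\bigr)\,dx,\qquad g\in\cH.
\end{equation}
If multiplication by $\gamma$ preserves $H^{1/2}(\Sigma)$, then so does multiplication by $\overline\gamma$, and $\gamma$ acts on $H^{-1/2}(\Sigma)$ by duality. The next statement is~\cite[Theorem~2.4]{ER16}.

\begin{theorem}\label{thm:domain}
Suppose that $\gamma H^{1/2}(\Sigma)\subset H^{1/2}(\Sigma)$. Then $-\Delta_\cA$ acts as $-\Delta$ on $\R^n\setminus\Sigma$, and its domain consists of all $f\in\cH$ with $\Delta f\in L^2(\R^n)$ and
\begin{equation}\label{eq:conditions}
\begin{aligned}
 \partial_\ri f+\partial_\re f&=\alpha Pf+\tfrac\gamma2(\partial_\ri f-\partial_\re f)&&\text{on }\Sigma,\\
 Qf&=0&&\text{on }\Sigma_0,\\
 b\,Qf&=\tfrac12(\partial_\ri f-\partial_\re f)&&\text{on }\Sigma_\beta.
\end{aligned}
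\end{equation}
The last line means equality as functionals on $X=\{\psi\in H^{1/2}(\Sigma):\psi|_{\Sigma_0}=0\}$.
\end{theorem}

\begin{proof}
Test functions in $C_0^\infty(\R^n\setminus\Sigma)$ show that the operator acts as $-\Delta$. Its domain therefore consists of those $f\in\dom h_\cA$ with $\Delta f\in L^2(\R^n)$ for which $h_\cA[f,g]+(\Delta f,g)=0$ for all $g\in\dom h_\cA$. By~\eqref{eq:Green}, and~\eqref{eq:inverse} for $z=\Gamma g$,
\begin{align*}
 h_\cA[f,g]+(\Delta f,g)
 &=\bigl(\partial_\ri f+\partial_\re f-\tfrac\gamma2(\partial_\ri f-\partial_\re f)-\alpha Pf,\;Pg\bigr)_\Sigma\\
 &\quad+\bigl(\tfrac12(\partial_\ri f-\partial_\re f)-b\,Qf,\;Qg\bigr)_\Sigma.
\end{align*}
By~\eqref{eq:inverse} and the surjectivity of the traces, $g\mapsto(Pg,Qg)$ maps $\dom h_\cA$ onto $H^{1/2}(\Sigma)\times X$. So the sum vanishes for all $g$ exactly when the first and third lines of~\eqref{eq:conditions} hold. The second line says that $f\in\dom h_\cA$.
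\end{proof}

\section{The essential spectrum}

In this section we locate the essential spectrum of $-\Delta_\cA$ in two geometric situations, which are treated independently. The extra hypothesis on $\gamma$ in Theorem~\ref{thm:domain} is not required.

\subsection{Compact hypersurfaces}

Let $-\Delta_{\rm free}$ be the Laplacian with form domain $H^1(\R^n)$. The following is~\cite[Theorem~3.1]{ER16}; results of this type go back to Birman~\cite{B62}. We use Caccioppoli's cutoff identity in place of the mapping properties of normal derivatives.

\begin{theorem}\label{thm:compact}
Let $\Omega_\ri$ be bounded.
\begin{enumerate}
 \item[(i)] For each $\lambda$ in both resolvent sets, $W_\lambda=(-\Delta_\cA-\lambda)^{-1}-(-\Delta_{\rm free}-\lambda)^{-1}$ is compact. Consequently $\sess(-\Delta_\cA)=[0,\infty)$.
 \item[(ii)] The operator $-\Delta_\cA$ has finitely many negative eigenvalues.
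\end{enumerate}
\end{theorem}

\begin{proof}
Fix an open ball $B\supset\overline{\Omega_\ri}$.

(i) By~\eqref{eq:equiv}, $W=W_{-c_0}$ is bounded from $L^2(\R^n)$ to $\cH$, so that $f\mapsto(Wf)|_B\in L^2(B)$ is compact. Let $\chi$ be a smooth real function which is zero near $\Sigma$ and one outside $B$, and let $w=Wf$. Then $\chi^2w$ lies in both form domains. Testing the two resolvent equations with it and subtracting, we find
\[
 0=\operatorname{Re}\bigl(\nabla w,\nabla(\chi^2w)\bigr)+c_0\|\chi w\|^2
 =\|\nabla(\chi w)\|^2-\|w\nabla\chi\|^2+c_0\|\chi w\|^2.
\]
Hence $\|Wf\|^2\le(1+\|\nabla\chi\|_\infty^2/c_0)\|Wf\|_{L^2(B)}^2$, and $W$ is compact. So is
\[
 W_\lambda=\bigl(I+(\lambda+c_0)(-\Delta_\cA-\lambda)^{-1}\bigr)\,W\,\bigl(I+(\lambda+c_0)(-\Delta_{\rm free}-\lambda)^{-1}\bigr),
\]
and Weyl's theorem gives the essential spectrum.

(ii) Let $E\subset\dom h_\cA$ be the spectral subspace for $(-\infty,0)$. By~\eqref{eq:local} with $\Sigma'=\Sigma$ there is a constant $C$ such that
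\[
 0>h_\cA[f]\ge\tfrac12\|\nabla f\|^2-C\|f\|_{L^2(B)}^2,\qquad f\in E\setminus\{0\}.
\]
Thus restriction to $B$ is injective on $E$, and on its image the norms of $H^1(B\setminus\Sigma)$ and $L^2(B)$ are equivalent. Rellich's theorem for the bounded Lipschitz domains $\Omega_\ri$ and $B\cap\Omega_\re$ now forces $\dim E<\infty$.
\end{proof}

\subsection{Asymptotically planar surfaces in $\R^3$}\label{sec:planar}

For numbers $\alpha,\beta\ge0$ and $\gamma\in\C$ we have $\det\cA=\alpha\beta+|\gamma|^2$, and the constant of Exner and Rohleder is
\begin{equation}\label{eq:kappa}
 m_\cA=-\kappa^2,\qquad
 \kappa=\begin{cases}
 \dfrac{2\alpha}{4+|\gamma|^2},&\beta=0,\\[10pt]
 \dfrac{4+\det\cA+\sqrt{(4+\det\cA)^2-16\alpha\beta}}{4\beta},&\beta>0.
 \end{cases}
\end{equation}
We need two elementary inequalities. The first one explains this formula.

\begin{lemma}\label{lem:matrix}
Let $z\in\C^2$ and $Tz=(p,q)^\top$. If $\beta=0$, suppose that $q=0$. Then $\langle\Theta_\cA z,z\rangle\le\kappa|z|^2$.
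\end{lemma}

\begin{proof}
If $\beta=0$, then~\eqref{eq:inverse} gives $|z|^2=\frac12(4+|\gamma|^2)|p|^2$, so that $\langle\Theta_\cA z,z\rangle=\alpha|p|^2=\kappa|z|^2$. If $\beta>0$, then~\eqref{eq:matrices} and $\det T=-1$ give
\[
 \det\Theta_\cA=\frac\alpha\beta,\qquad
 \tr\Theta_\cA=\frac\alpha2+\frac{4+|\gamma|^2}{2\beta}=\frac{4+\det\cA}{2\beta}.
\]
By the quadratic formula, $\kappa$ is the larger eigenvalue of the Hermitian matrix $\Theta_\cA$.
\end{proof}

\begin{lemma}\label{lem:segment}
For $c\ge0$, $d>0$ and $u\in C^1[0,d]$,
\[
 c|u(0)|^2\le\int_0^d\Bigl(|u'|^2+\Bigl(c^2+\frac cd\Bigr)|u|^2\Bigr)dt.
\]
\end{lemma}

\begin{proof}
We have
\[
 c|u(0)|^2=-c\int_0^d\Bigl(\Bigl(1-\frac td\Bigr)|u|^2\Bigr)'dt
 \le\int_0^d\Bigl(2c|u||u'|+\frac cd|u|^2\Bigr)dt,
\]
and $2c|u||u'|\le|u'|^2+c^2|u|^2$.
\end{proof}

The geometric hypothesis is that of~\cite[Assumption~3.8]{ER16}.

\begin{assumption}\label{as:planar}
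The surface $\Sigma\subset\R^3$ is noncompact and has a Lipschitz parametrization $\varphi:\R^2\to\R^3$, $\varphi(\R^2)=\Sigma$. For some $\tau_0>0$ the map $\varphi$ is a $C^2$-immersion on $\{|y|\ge\tau_0\}$. With the unit normal $\nu=(\partial_1\varphi\times\partial_2\varphi)/|\partial_1\varphi\times\partial_2\varphi|$, the following hold.
\begin{enumerate}
 \item[(a)] For every $d>0$ there is $\tau>\tau_0$ such that $\Phi(y,t)=\varphi(y)+t\nu(y)$ is injective on $\{|y|\ge\tau\}\times(-d,d)$.
 \item[(b)] The mean curvature $M(y)$ and the Gauss curvature $K(y)$ tend to zero as $|y|\to\infty$.
\end{enumerate}
\end{assumption}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:coeff} and~\ref{as:planar} hold. Suppose that outside a compact set $\cK\subset\Sigma$ the coefficients take constant values $\alpha\ge0$, $\beta\ge0$ and $\gamma\in\C$, and define $m_\cA$ by~\eqref{eq:kappa} with these values. Then
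\[
 \sess(-\Delta_\cA)\subset[m_\cA,\infty).
\]
\end{theorem}

\begin{proof}
Fix $d>0$ and $r\in(0,1)$, and put $c=\kappa/r$. Choose $\tau>\tau_0$ so large that on $\{|y|>\tau\}\times(-d,d)$ the map $\Phi$ is injective and $1-2tM+t^2K\ge r$. On this set the usual formula for the volume element in normal coordinates reads
\begin{equation}\label{eq:volume}
 dx=(1-2tM+t^2K)\,dt\,d\sigma\ge r\,dt\,d\sigma,
\end{equation}
and $\Phi$ is a $C^1$-diffeomorphism onto an open set. Let
\[
 F=\cK\cup\varphi(\{|y|\le\tau\}),\qquad S=\{s\in\Sigma:\dist(s,F)>d\}.
\]
Both $F$ and $\Sigma\setminus S$ are compact. We regard $\nu$ as a function on $S$. The open tube $\{s+t\nu(s):s\in S,\ |t|<d\}$ misses $F$, so by injectivity it meets $\Sigma$ only at $t=0$. Over a connected neighborhood of $s$ in $S$, each of its halves $t>0$ and $t<0$ thus lies in $\Omega_\ri$ or in $\Omega_\re$. Since $s$ is a boundary point of both domains, one half lies in each.

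Let $f\in\cH$, and assume first that $f_\ri$ and $f_\re$ are restrictions of $C_0^\infty(\R^3)$-functions. For $s\in S$ the functions $u_\pm(t)=f(s\pm t\nu(s))$, $0<t<d$, satisfy $|u_\pm'(t)|\le|\nabla f(s\pm t\nu(s))|$, and their limits at $t=0$ are the two components of $\Gamma f(s)$. Apply Lemma~\ref{lem:segment} to $u_+$ and $u_-$, add, multiply by $r$ and integrate over $S$. By~\eqref{eq:volume} this gives
\begin{equation}\label{eq:key}
\begin{split}
 \kappa\int_S|\Gamma f|^2\,d\sigma
 &\le\int_S\int_{-d}^d\Bigl(|\nabla f|^2+\Bigl(c^2+\frac cd\Bigr)|f|^2\Bigr)(s+t\nu(s))\;r\,dt\,d\sigma\\
 &\le\|\nabla f\|^2+\Bigl(c^2+\frac cd\Bigr)\|f\|^2.
\end{split}
\end{equation}
By density, \eqref{eq:key} holds for all $f\in\cH$. For $f\in\dom h_\cA$ the integrand $\langle\Theta_\cA\Gamma f,\Gamma f\rangle$ in~\eqref{eq:form} is at most $\kappa|\Gamma f|^2$ on $S$, by Lemma~\ref{lem:matrix}, and at most $L|\Gamma f|^2$ elsewhere. Therefore
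\begin{equation}\label{eq:lower}
 h_\cA[f]\ge-\Bigl(c^2+\frac cd\Bigr)\|f\|^2-L\int_{\Sigma\setminus S}|\Gamma f|^2\,d\sigma.
\end{equation}

Now let $\lambda\in\sess(-\Delta_\cA)$. By Weyl's criterion there is an orthonormal sequence $(f_k)$ in the operator domain with $(-\Delta_\cA-\lambda)f_k\to0$. Then $h_\cA[f_k]\to\lambda$, and $(f_k)$ is bounded in $\cH$ by~\eqref{eq:equiv}. As it tends weakly to zero, Rellich's theorem gives $f_k\to0$ in $L^2(B)$ for each ball $B$. Hence $\int_{\Sigma\setminus S}|\Gamma f_k|^2\,d\sigma\to0$ by~\eqref{eq:local}, and~\eqref{eq:lower} yields
\[
 \lambda\ge-\frac{\kappa^2}{r^2}-\frac{\kappa}{rd}.
\]
Letting $d\to\infty$ and $r\to1$ we obtain $\lambda\ge-\kappa^2=m_\cA$.
\end{proof}

\begin{remark}
In~\cite{ER16} the functions $\alpha$ and $\beta$ are assumed to be nonnegative on $\cK$ as well, which we did not need. In fact, the constancy and the signs of the coefficients entered only through Lemma~\ref{lem:matrix}. The proof gives $\sess(-\Delta_\cA)\subset[-\kappa^2,\infty)$ for any coefficients as in Assumption~\ref{as:coeff} and any $\kappa\ge0$ such that the conclusion of that lemma holds at every point outside a compact subset of $\Sigma$.
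\end{remark}

\section{Comparison with $\delta$- and $\delta'$-interactions}

In this section we show how the operator inequalities~\cite[Theorems~4.2--4.4 and~4.7]{ER16} follow from the diagonal expression in~\eqref{eq:form}. The idea of multiplying by a different phase on each side of $\Sigma$ is that of~\cite{BEL14,ER16}; only the computation is shortened.

Let $\widetilde\alpha$ and $1/\widetilde\beta$ be bounded, measurable, real functions on $\Sigma$. We write $-\Delta_{\delta,\widetilde\alpha}$ and $-\Delta_{\delta',\widetilde\beta}$ for the operators whose coefficients $(\alpha,\beta,\gamma)$ are $(\widetilde\alpha,0,0)$ and $(0,\widetilde\beta,0)$. Their form domains are $H^1(\R^n)$ and $\cH$, respectively. Inequalities between operators are meant in the sense of forms.

\begin{theorem}
Let $\gamma\in i\R$ be constant and $\rho=|1+\gamma/2|$. In each of the cases
\begin{enumerate}
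 \item[(i)] $\widetilde\alpha\le\alpha/\rho^2$ on $\Sigma$,
 \item[(ii)] $\alpha\ge0$, $\beta>0$ and $\widetilde\alpha\le(4+|\gamma|^2)/\beta$ on $\Sigma$,
\end{enumerate}
there is a unitary $U$ with $U^*(-\Delta_\cA)U\le-\Delta_{\delta,\widetilde\alpha}$. In case {\rm(i)} with $\gamma=0$ one can take $U=I$. If instead $\gamma$ is any bounded measurable function, $\beta=0$ and $\alpha\le4/\widetilde\beta$ on $\Sigma$, then there is a unitary $V$ with $V^*(-\Delta_{\delta',\widetilde\beta})V\le-\Delta_\cA$.
\end{theorem}

\begin{proof}
For constant $\gamma\in i\R$ the operators $U_\pm f=\rho^{-1}\bigl((1+\frac\gamma2)f_\ri\oplus\pm(1-\frac\gamma2)f_\re\bigr)$ are unitary and preserve $\|\nabla f\|$. For $f\in H^1(\R^n)$ we have
\[
 PU_+f=\rho^{-1}f|_\Sigma,\qquad QU_+f=0,\qquad QU_-f=2\rho f|_\Sigma,
\]
and $4\rho^2=4+|\gamma|^2$. Take $U=U_+$ in case (i) and $U=U_-$ in case (ii). Then $Uf\in\dom h_\cA$, and~\eqref{eq:form} gives $h_\cA[Uf]\le\|\nabla f\|^2-\int_\Sigma\widetilde\alpha|f|^2\,d\sigma$, as required.

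For the last assertion let $Vf=f_\ri\oplus(-f_\re)$. For $f\in\dom h_\cA$ the value of the $\delta'$-form at $Vf$ is $\|\nabla f\|^2-\int_\Sigma(4/\widetilde\beta)|Pf|^2\,d\sigma$, which is at most $h_\cA[f]$.
\end{proof}

\end{document}
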